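\documentclass[letterpaper,fontsize=11pt,DIV=10]{scrartcl}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{lmodern,microtype}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Grp}{\mathcal{G}}
\newcommand{\Col}{\mathcal{M}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
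\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\SLT}{SLT}
\DeclareMathOperator{\E}{\mathbb{E}}

\begin{document}

\title{Group Invariance and Computational Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reduction of the data is computationally minimal for a collection of
procedures if it retains exactly what is needed to compute them. Vu (2018)
constructed sufficient reductions for penalized estimators with a
group-invariant loss, and asked whether the main one, single-linkage
thresholding, is minimal. This article shows that it is. More generally, we
identify the minimal reduction for every compact group and every closed
sublinear penalty. It consists of a data-dependent subspace and the projection
of the data onto it. The reduction is sufficient for a class that includes
nonconvex losses, and it is already necessary for penalized maximum likelihood
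in smooth exponential families. We compute it explicitly for overlapping group
Lasso penalties under any compact group that preserves the blocks, and for
separable penalties under any group of sign changes. Finally, for correlation
matrices and losses that are also permutation invariant, we give a reduction
strictly stronger than single-linkage thresholding.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A theory of data reduction has to say both what may be thrown away and when to
stop. For statistical models, the second task was settled by
\citet{lehmann}, who constructed minimal sufficient statistics by identifying
samples with proportional likelihoods. \citet{vu:group} proposed a parallel
theory in which a collection of procedures takes the place of the model. A
function of the data is \emph{computationally sufficient} if all of the
procedures can be computed from it, and \emph{computationally minimal} if, in
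addition, it can be recovered from every other sufficient function.

Vu showed that symmetry produces sufficient reductions. His main example is the
class of $\ell_1$ penalized estimators of a symmetric matrix whose loss is
unaffected by changing the signs of the variables. It contains the Graphical
Lasso, convex sparse PCA and penalized Ising likelihood. Each member can be
computed after erasing the entries of the input that join different
single-linkage clusters. That result leaves three questions.
\begin{enumerate}
\item Could any of the entries within a cluster be erased too?
\item What is the minimal reduction for an arbitrary group and penalty?
\item Does the answer depend on admitting artificial losses into the class?
\end{enumerate}
The first is posed as an open problem in \citet[Sections 7.2 and 8]{vu:group}.
The second was answered by \citet{vu:reflection} under a hypothesis that makes
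penalized least squares sufficient, which is not the case in the main example.

We answer all three. Theorem~\ref{thm:minimal} gives the minimal reduction for
every compact group and every closed sublinear penalty. The same reduction is
minimal for all collections between a small class of smooth likelihood
estimators and a large class of possibly nonconvex ones. In the main example it
is single-linkage thresholding (Theorem~\ref{thm:slt}).

Section~\ref{sec:example} illustrates the difficulty on a $3\times3$ matrix and
reviews earlier work. Section~\ref{sec:framework} fixes definitions.
Section~\ref{sec:efficient} finds the smallest subspace to which the parameter
can be restricted. Section~\ref{sec:minimal} proves that this subspace also
governs the reduction of the input, and gives a finite algorithm for group Lasso
penalties. Section~\ref{sec:slt} returns to single-linkage, and
Section~\ref{sec:discussion} describes what remains open. The longer proofs are
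in Appendix~\ref{sec:proofs}.

\section{A motivating example}
\label{sec:example}

For a symmetric matrix $X$, join $i\neq j$ by an edge when
$\abs{X_{ij}}>\lambda$. The connected components of this graph are the
single-linkage clusters at level $\lambda$. \emph{Single-linkage thresholding},
written $\SLT_\lambda(X)$, keeps $X_{ij}$ when $i$ and $j$ lie in the same
cluster and replaces it by $0$ otherwise.

\subsection{An entry that appears to be irrelevant}

Take $\lambda>0$, $0<\delta<1$, $\abs{t}\le\lambda$, and
\begin{equation}
\label{eq:example}
X=\begin{bmatrix}
1&\lambda+\delta&t\\ \lambda+\delta&1&\lambda+\delta\\ t&\lambda+\delta&1
\end{bmatrix}.
\end{equation}
There is one cluster, so $\SLT_\lambda$ keeps $t$. Familiar procedures suggest
that it need not. Penalized least squares is soft-thresholding, which ignores
$t$. The Graphical Lasso with unpenalized diagonal returns the inverse of the
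matrix $(\delta^{\abs{i-j}})_{ij}$ whenever $\abs{t-\delta^2}\le\lambda$, as one
checks from its optimality conditions. So it too ignores $t$ over most of the
range when $\delta$ is small.

Now consider the matrix $\theta$ with zero diagonal,
$\theta_{12}=\theta_{23}=1$ and $\theta_{13}=\epsilon>0$. The part of the
objective that all $\ell_1$ penalized estimators share is
\[
\lambda\norm{\theta}_1-\ip{X}{\theta}=-4\delta+2\epsilon(\lambda-t).
\]
It would be profitable to shrink $\theta_{13}$. However, averaging over sign
changes of the variables cannot shrink $\theta_{13}$ without also shrinking
$\theta_{12}$ or $\theta_{23}$, and for small $\epsilon$ this loses more than it
gains. Symmetry therefore cannot rule out $\theta$. We will see that the value
of the shared part at any such point, and hence $t$, can be recovered from the
outputs of the estimators.

\subsection{Exact thresholding and earlier minimality results}

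\citet{witten} and \citet{mazumder} proved that the Graphical Lasso estimate has
the same connected components as the thresholded input, and \citet{tan}
identified those components with single-linkage clusters. Related rules for
several graphical models fitted jointly are due to \citet{danaher} and
\citet{tang}. Within a component, \citet{fattahi} gave conditions under which
the Graphical Lasso and thresholding select the same edges. These results
describe the support of particular estimators.

\citet[Theorem 2 and Corollary 2]{vu:group} treated whole classes at once. He
obtained a sufficient reduction from any family of orthogonal projections
satisfying three conditions, called averaging, dual feasibility and dual
invariance. His Theorem~3 deduces the sufficiency of $\SLT_\lambda$. He proved
minimality in three examples with coordinatewise sign symmetry, in each case by
recovering the reduction from penalized least squares.
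\citet[Theorem 3.6]{vu:reflection} extended that approach: if every dual
feasible set has a least element in the group majorization order, and strong
duality holds, then penalized least squares is minimal. This covers generalized
Lasso penalties paired with the reflection groups that they generate.

The matrix \eqref{eq:example} shows that least squares does not determine
$\SLT_\lambda$. In fact no finite list of smooth, strongly convex invariant
losses does (Proposition~\ref{pro:finite}), so a different argument is needed.

\section{Computational sufficiency and expofam-type estimators}
\label{sec:framework}

\subsection{Definitions}

We use the terminology of \citet{vu:group}. A procedure is a set-valued function
on a Euclidean space $\X$. We identify a singleton with its element.

\begin{definition}
A function $R$ on $\X$ is \emph{computationally sufficient} for a collection
$\Col$ of procedures if there are sets $f(T,R(x))\subseteq T(x)$, for $T\in\Col$
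and $x\in\X$, that depend on $x$ only through $R(x)$ and are nonempty whenever
$T(x)$ is. It is \emph{computationally necessary} if it is a function of every
sufficient $R'$, and \emph{computationally minimal} if it is both.
\end{definition}

Fix a nonempty closed convex set $C\subseteq\X$. Its support function
$h(\theta)=\sup_{z\in C}\ip{z}{\theta}$ is the penalty. Put
\[
\varphi_x(\theta)=h(\theta)-\ip{x}{\theta}.
\]
This function is closed and sublinear, and its effective domain $\dom h$ does
not depend on $x$. The \emph{expofam-type estimator} with \emph{generator}
$A:\X\to\Real\cup\{+\infty\}$ is
\[
T_A(x)=\argmin_\theta\ A(\theta)+\varphi_x(\theta),
\]
where only points with a finite objective count as minimizers.

Fix also a compact group $\Grp$ of orthogonal transformations of $\X$. The
\emph{orbitope} of $\theta$ is the compact set
$\Omega(\theta)=\conv(\Grp\cdot\theta)$. The relation $\eta\in\Omega(\theta)$ is
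group majorization \citep{eaton}. It implies
\begin{equation}
\label{eq:orbitope}
\Omega(\eta)\subseteq\Omega(\theta)\quad\text{and}\quad
\norm{\eta}\le\norm{\theta}.
\end{equation}
A function $A$ is \emph{$\Grp$-monotone} if $A(\eta)\le A(\theta)$ whenever
$\eta\in\Omega(\theta)$. Every $\Grp$-invariant convex or quasiconvex function
has this property. We write $\Grp_\theta$ for the stabilizer of $\theta$, and
$\iota_K$ for the function equal to $0$ on $K$ and $+\infty$ elsewhere. The set
$C$ is not assumed to be invariant.

\subsection{Three collections}

With $\Grp$ and $C$ fixed, let $\Col_c$ be the collection studied by
\citet{vu:group}: all $T_A$ with $A$ closed, convex, proper and
$\Grp$-invariant. Let $\Col_+$ consist of all $T_A$ with $A$ $\Grp$-monotone,
with no requirement of convexity or continuity. Let $\Col_0$ consist of all
$T_A$ with
\begin{equation}
\label{eq:smooth}
A(\theta)=\frac{\sigma^2}{2}\norm{\theta}^2+\log\E\exp\ip{W}{\theta},
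\end{equation}
where $\sigma>0$ and $W$ is a bounded random vector with a $\Grp$-invariant law.
This is the log-partition function of the exponential family whose base measure
is the law of $W$ plus independent $N(0,\sigma^2I)$ noise. It is smooth and
strongly convex. So the members of $\Col_0$ are penalized maximum likelihood
estimators that exist and are unique for every input. We have
\[
\Col_0\subseteq\Col_c\subseteq\Col_+ .
\]
Call a collection $\Col$ \emph{full} if $\Col_0\subseteq\Col\subseteq\Col_+$.

\section{Group invariance and efficient points}
\label{sec:efficient}

Moving from $\theta$ to another point of its orbitope never increases a monotone
generator. If the move does not increase $\varphi_x$ either, then every
estimator in $\Col_+$ can do without $\theta$. We name the remaining points by
analogy with Pareto efficiency.

\begin{definition}
A point $\theta\in\dom h$ is \emph{efficient} for $x$ if it is the unique
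minimizer of $\varphi_x$ on $\Omega(\theta)$. Let $L(x)$ be the linear span of
the efficient points, and let $P_x$ be the orthogonal projection onto $L(x)$.
\end{definition}

\subsection{Reduction of the parameter space}

Efficient points can be found by breaking ties with the norm, a device taken
from \citet[Proposition 1]{vu:group}.

\begin{lemma}
\label{lem:efficient}
Let $\theta\in\dom h$. Among the minimizers of $\varphi_x$ on $\Omega(\theta)$
there is a unique one of least norm, and it is efficient for $x$.
\end{lemma}
\begin{proof}
The minimizers form a nonempty compact convex subset of $\dom h$, which has a
unique element $\theta'$ of least norm. Suppose that $\eta\in\Omega(\theta')$
and $\varphi_x(\eta)\le\varphi_x(\theta')$. By \eqref{eq:orbitope}, $\eta$ is
also a minimizer and $\norm{\eta}\le\norm{\theta'}$. Hence $\eta=\theta'$.
\end{proof}

If $A$ is $\Grp$-monotone, then passing from $\theta$ to $\theta'$ increases
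neither $A$ nor $\varphi_x$. So the infimum of $A+\varphi_x$ over the efficient
points equals its infimum over $\X$, and the first is attained whenever the
second is. This proves the following.

\begin{proposition}
\label{pro:parameter}
Let $A$ be $\Grp$-monotone. If $T_A(x)$ is nonempty, then it contains an
efficient point. If $V\supseteq L(x)$ is a subspace with orthogonal projection
$P$, then
\[
T_A(x)\cap V=\argmin_{\theta\in V}\ A(\theta)-\ip{Px}{\theta}+h(\theta).
\]
\end{proposition}

No smaller subspace than $L(x)$ will do, because an efficient $\theta$ is the
only element of $T_A(x)$ when $A=\iota_{\Omega(\theta)}$.

\subsection{Comparison with averaging}

Vu's averaging and dual feasibility conditions on a linear map $Q$ are
$Q\theta\in\Omega(\theta)$ for all $\theta$, and $Q^*(x-C)\subseteq x-C$. The
second gives $\varphi_x(Q\theta)\le\varphi_x(\theta)$, so together they force
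$Q$ to fix every efficient point. Thus $L(x)$ lies in the range of every such
$Q$. It can be strictly smaller than the range of every such orthogonal
projection.

\begin{example}[Quarter turns]
\label{ex:quarter}
Let $\Grp$ be the rotations of $\Real^2$ by multiples of $\pi/2$, let
$h=\lambda\norm{\cdot}_1$, and suppose that $x_1>\lambda\ge\abs{x_2}$. The
orbitope of $\theta\ne0$ is a square. So $\theta$ minimizes $\varphi_x$ on it if
and only if some $w\in x-\partial h(\theta)$ makes an angle of at most $\pi/4$
with $\theta$, and $\theta$ is efficient if the angle is smaller. In particular
$(1,0)$ is efficient. If $\theta_2\ne0$, then $w_1>0$ and $w_2\theta_2\le0$, so
the angle condition requires $\theta_1>0$ and
$w=(x_1-\lambda,\,x_2-\lambda\sign\theta_2)$. The angle then exceeds
$\arctan(\abs{w_2}/w_1)$, and tends to it as $\theta_2/\theta_1\to0$. Hence
$L(x)$ is the first axis if $x_1+\abs{x_2}\le2\lambda$, and is $\Real^2$
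otherwise. Projection onto the first axis is not an averaging map, since
$(1,0)\notin\Omega((1,1/2))$.
\end{example}

\section{Computationally minimal reductions}
\label{sec:minimal}

Proposition~\ref{pro:parameter} shows that it is enough to know $L(x)$ and
$P_xx$. The main result is that all of this information is needed.

\begin{theorem}[Minimal reduction]
\label{thm:minimal}
Let $\Grp$ be any compact group of orthogonal transformations and $C$ any
nonempty closed convex set. Then
\[
R(x)=\bigl(L(x),\,P_xx\bigr)
\]
is computationally minimal for every full collection, and in particular for
$\Col_0$, $\Col_c$ and $\Col_+$.
\end{theorem}

\subsection{Recovering the reduction from the estimators}

We will read off $R(x)$ using nonsmooth generators built from orbitopes. These
are not of the form \eqref{eq:smooth}, but they are limits of such generators
after rescaling, and rescaling is harmless because $\varphi_x$ is positively
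homogeneous. The next lemma makes this precise. Its proof, in
Appendix~\ref{sec:proofs}, combines two standard tools, log-sum-exp smoothing
and Tikhonov regularization.

\begin{lemma}
\label{lem:approx}
Let $B$ be closed, convex, proper and $\Grp$-invariant. There are estimators
$T_{\epsilon,n}\in\Col_0$, for $\epsilon>0$ and $n\ge1$, such that for every $x$
with $T_B(x)\neq\emptyset$,
\[
\lim_{\epsilon\downarrow0}\ \lim_{n\to\infty}\ \frac1n\,T_{\epsilon,n}(x)
=\argmin_{\theta\in T_B(x)}\norm{\theta}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Sufficiency is Proposition~\ref{pro:parameter} with $V=L(x)$. For necessity, let
$R'$ be sufficient for a full collection and suppose that $R'(x)=R'(y)$. We must
show that $R(x)=R(y)$. Each $T\in\Col_0$ is singleton-valued, so $T(x)=T(y)$. By
Lemma~\ref{lem:approx}, for every closed, convex, proper and invariant $B$,
\begin{equation}
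\label{eq:agree}
\text{$T_B(x)$ and $T_B(y)$ have the same least-norm element if both are
nonempty.}
\end{equation}

Let $\theta$ be efficient for $x$ and take $B=\iota_{\Omega(\theta)}$. Then
$T_B(x)=\{\theta\}$. By Lemma~\ref{lem:efficient}, $T_B(y)$ is nonempty and its
least-norm element is efficient for $y$. By \eqref{eq:agree} that element is
$\theta$. Exchanging $x$ and $y$, we find that they have the same efficient
points, and so $L(x)=L(y)$.

It remains to show that $\varphi_x(\theta)=\varphi_y(\theta)$ at each efficient
$\theta$, for then $x-y$ is orthogonal to $L(x)$. Suppose instead that, say,
$\varphi_x(\theta)<\varphi_y(\theta)$. Then $\theta\ne0$, and there is
$c\in\Real$ with
\[
c+\varphi_x(\theta)<0<c+\varphi_y(\theta).
\]
The set $K=\{(t\eta,tc): 0\le t\le1,\ \eta\in\Omega(\theta)\}$ is compact and
convex. Hence $B(\zeta)=\inf\{r:(\zeta,r)\in K\}$ is closed, convex, proper and
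invariant. Minimizing $B+\varphi_x$ amounts to minimizing $tc+\varphi_x(t\eta)$
over $t\in[0,1]$ and $\eta\in\Omega(\theta)$. This quantity is $0$ at $t=0$ and
equals $t(c+\varphi_x(\eta))$ for $t>0$, and likewise for $y$. Since $\theta$ is
efficient for both inputs, $T_B(x)=\{\theta\}$ and $T_B(y)=\{0\}$. This
contradicts \eqref{eq:agree}.
\end{proof}

The proof compares two inputs at a time, so the theorem remains true when the
inputs are restricted to any subset of $\X$, such as the covariance matrices. It
also follows that a reduction which is minimal for one full collection is
minimal for all of them. For example, $\Col_0$ contains penalized least squares
and its members satisfy strong duality. So under the least-element hypothesis of
\citet[Theorem 3.6]{vu:reflection}, least squares is minimal for all of
$\Col_+$, with no duality or convexity assumption on the generators.

\subsection{Constructing the reduction}

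For group Lasso penalties the minimal reduction can be found without describing
any orbitope. Let $\X=\bigoplus_{e\in\mathcal I}\X_e$ be an orthogonal
decomposition into $\Grp$-invariant \emph{blocks}. For $S\subseteq\mathcal I$,
write $\X_S$ for the sum of the blocks in $S$ and $\theta_S$ for the projection
of $\theta$ onto $\X_S$. These projections commute with $\Grp$. Let
$\supp\theta=\{e:\theta_e\ne0\}$. Consider the penalty
\begin{equation}
\label{eq:group_lasso}
h(\theta)=\sum_{J\subseteq\mathcal I}\lambda_J\norm{\theta_J},
\qquad\lambda_J\ge0.
\end{equation}
The sets $J$ with $\lambda_J>0$ may overlap, and some blocks may be unpenalized.
So \eqref{eq:group_lasso} includes the weighted Lasso and the group, sparse
group and hierarchical Lasso. Let
\[
h^S(\theta)=\sum_{J:\,J\cap S=\emptyset}\lambda_J\norm{\theta_J}.
\]

Starting from $S=\emptyset$, repeat the following two steps until neither
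changes $S$, and call the result $S(x)$.
\begin{enumerate}
\item (thresholding) Add to $S$ the support of
$\argmin_{v\in\X_{S^c}}\frac12\norm{x-v}^2+h^S(v)$.
\item (symmetry) Add to $S$ every $e$ such that $\X_e$ contains a nonzero vector
fixed by the stabilizer $\Grp_{x_S}$.
\end{enumerate}
The set grows at most $\abs{\mathcal I}$ times. The first step admits blocks
whose data overcome the remaining penalty. The second admits blocks that cannot
be averaged to zero without disturbing the data already admitted. The
alternation generalizes the screening algorithm of \citet{tang}; see
Example~\ref{ex:joint}.

\begin{theorem}
\label{thm:blocks}
For the penalty \eqref{eq:group_lasso} and any compact $\Grp$ that preserves
each block, $x\mapsto x_{S(x)}$ is computationally minimal for every full
collection. Moreover, $L(x)\subseteq\X_{S(x)}$, and for each $x$ there is
$T\in\Col_0$ with $\supp T(x)=S(x)$.
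\end{theorem}

The proof is in Appendix~\ref{sec:proofs}. Its main step takes an efficient
point of maximal support and shows that, if either rule could enlarge that
support, then a small perturbation would yield an efficient point with a larger
one.

\subsection{Examples}

\begin{example}[Shift invariance]
Let $\X=\mathbb C^n$ hold the Fourier coefficients of a periodic signal at
frequencies $1,\dots,n$. A shift by $\alpha$ multiplies $\theta_k$ by
$e^{\mathrm ik\alpha}$. Take $h(\theta)=\lambda\sum_k\abs{\theta_k}$.
Thresholding admits the frequencies with $\abs{x_k}>\lambda$. If there are any,
let $m$ be their greatest common divisor. The stabilizer is then cyclic of order
$m$, and the minimal reduction keeps exactly the coefficients at multiples
of~$m$.
\end{example}

\begin{example}[Several graphical models]
\label{ex:joint}
Let the input be $K$ symmetric matrices $X^1,\dots,X^K$, let $\Grp$ conjugate
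each by its own diagonal sign matrix, and take the penalty of \citet{danaher},
\[
h(\theta)=\lambda_1\sum_{k}\sum_{i\ne j}\abs{\theta^k_{ij}}
+\lambda_2\sum_{i\ne j}\Bigl(\sum_k(\theta^k_{ij})^2\Bigr)^{1/2}.
\]
The blocks are the individual entries. Thresholding admits only nonzero entries,
and the symmetry step completes the connected components that they form in each
matrix. So $S(x)$ is given by $K$ partitions of the variables. They are the
finest ones with the following two properties. A pair separated in every
partition has $\sum_k(\abs{X^k_{ij}}-\lambda_1)_+^2\le\lambda_2^2$. A pair
separated in partition $k$, but not in all, has $\abs{X^k_{ij}}\le\lambda_1$.
These are the partitions that \citet{tang} proposed as a screening rule for the
Gaussian likelihood. By Theorem~\ref{thm:blocks}, their rule is valid for every
monotone generator and gives the minimal reduction for that class.
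\end{example}

\begin{example}[Vector-valued variables]
Partition a symmetric matrix into $d\times d$ blocks $X_{ij}$, penalize the
Frobenius norms of the off-diagonal blocks, and let orthogonal matrices
$U_1,\dots,U_p$ act by $\theta_{ij}\mapsto U_i\theta_{ij}U_j^T$. Blockwise
single-linkage thresholding is not minimal here. Take $p=3$, $d=2$, $X_{ii}=I$,
$X_{12}=c\,e_1e_1^T$ and $X_{23}=c\,e_2e_2^T$, with $c$ above the threshold and
$X_{13}$ below it. There is a single cluster. But the element
$(-I,\operatorname{diag}(-1,1),I)$ negates the $(1,3)$ block and fixes the other
blocks of $X$, so $X_{13}$ is never admitted.
\end{example}

\section{Single-linkage and switch symmetry}
\label{sec:slt}

We return to the space $\Sym_p$ of symmetric matrices, with diagonal sign
matrices acting by conjugation. Theorem~\ref{thm:blocks} already applies to the
$\ell_1$ penalty. Here we compute $L(x)$ exactly by a direct argument, which
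also handles constraints and asymmetric penalties.

\subsection{Sign changes and separable penalties}

Suppose that each $g\in\Grp$ acts on the block $\X_e$ as multiplication by
$\chi_e(g)\in\{-1,+1\}$. Suppose also that $C=\prod_eC_e$, where
$C_e\subseteq\X_e$ is closed and convex, contains $0$, and contains no line. The
last condition says that the domain of the support function $h_e$ spans $\X_e$.
Define
\begin{align*}
N(x)&=\{e: x_e\notin C_e\},\\
\mathcal H(x)&=\{g\in\Grp:\chi_e(g)=1\text{ for all }e\in N(x)\},\\
\bar N(x)&=\{e:\chi_e(g)=1\text{ for all }g\in\mathcal H(x)\}.
\end{align*}

\begin{proposition}
\label{pro:signs}
In this setting $L(x)=\X_{\bar N(x)}$, and $x\mapsto x_{\bar N(x)}$ is
computationally minimal for every full collection.
\end{proposition}
\begin{proof}
Fix $x$, drop it from the notation, and write
$\varphi(\theta)=\sum_e\varphi_e(\theta_e)$ with
$\varphi_e=h_e-\ip{x_e}{\cdot}$. A nontrivial character averages to zero, so
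averaging $g\theta$ over $g\in\mathcal H$ gives $\theta_{\bar N}$. Since
$\varphi_e\ge0$ for $e\notin N$, we have
$\varphi(\theta_{\bar N})\le\varphi(\theta)$. Hence efficient points lie in
$\X_{\bar N}$. This half is Vu's averaging argument.

For the converse, each $f\in N$ has $a_f\in\X_f$ with $\varphi_f(a_f)<0$, by
separation. Let $a=\sum_{f\in N}a_f$. Fix $e\in\bar N$ and $v\in\dom h_e$. We
claim that $\theta=a+\epsilon v$ is efficient for all small $\epsilon\ge0$. This
gives $v\in L(x)$, and hence $\X_e\subseteq L(x)$.

Let $\eta=\sum_gt_g\,g\theta$ be a point of $\Omega(\theta)$, where the $t_g$
are convex weights. Sublinearity gives
$\varphi_f(b\theta_f)\ge b\varphi_f(\theta_f)$ for every real $b$, so
\[
\varphi(\eta)-\varphi(\theta)\ \ge\ \sum_gt_g\,\Delta(g),
\qquad
\Delta(g)=-2\sum_{f:\,\chi_f(g)=-1}\varphi_f(\theta_f).
\]
If $g\in\mathcal H$, then $g\theta=\theta$ and $\Delta(g)=0$. If
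$g\notin\mathcal H$, then $\chi_f(g)=-1$ for some $f\in N$, and subadditivity of
$\varphi_e$ gives
\[
\Delta(g)\ \ge\ 2\min_{f\in N}\abs{\varphi_f(a_f)}-2\epsilon\abs{\varphi_e(v)}.
\]
This is positive for small $\epsilon$. When $\eta\ne\theta$, some
$g\notin\mathcal H$ has $t_g>0$, and so $\varphi(\eta)>\varphi(\theta)$. The
claim follows.

Finally, $N(x_{\bar N(x)})=N(x)$ because $0\in C_e$. So $P_xx=x_{\bar N(x)}$
determines $L(x)$, and Theorem~\ref{thm:minimal} applies.
\end{proof}

\subsection{Minimality of single-linkage thresholding}

On $\Sym_p$ the blocks are indexed by pairs $i\le j$, and the sign vector $s$
acts through $\chi_{ij}(s)=s_is_j$. The subgroup $\mathcal H(X)$ comes from the
sign vectors that are constant on each connected component of the graph with
edge set $N(X)$. Thus $\bar N(X)$ consists of the pairs within a component,
including the diagonal. Proposition~\ref{pro:signs} now answers the question of
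\citet{vu:group}.

\begin{theorem}
\label{thm:slt}
Let $\Grp$ be the diagonal sign matrices acting on $\Sym_p$ by conjugation, and
let $C=\{Z\in\Sym_p: Z_{ij}\in I_{ij}\text{ for all }i,j\}$, where each
$I_{ij}=I_{ji}\ne\Real$ is a closed interval containing $0$. Join $i\ne j$ when
$X_{ij}\notin I_{ij}$. Then setting to zero the entries of $X$ between different
connected components is computationally minimal for every full collection. In
particular, $\SLT_\lambda$ is computationally minimal for the penalty
$\lambda\norm{\cdot}_1$, for all $p$ and all $\lambda\ge0$, whether or not the
diagonal is penalized.
\end{theorem}

Taking $I_{ii}=\{0\}$ and $I_{ij}=(-\infty,0]$ for $i\neq j$ constrains the
off-diagonal entries to be nonnegative. So the reduction $\SLT_+$ of
\citet[Section 7.3]{vu:group}, which was motivated by \citet{lauritzen}, is also
minimal. The sufficiency half of the theorem is wider than before as well.
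Averaging over signs cannot increase any $\abs{\theta_{ij}}$, so a generator in
$\Col_+$ may include an $\ell_0$ penalty or a bound on the number of nonzero
entries.

\begin{example}[Higher-order Ising models]
Index the coordinates by subsets $e\subseteq\{1,\dots,p\}$ and let
$\chi_e(s)=\prod_{i\in e}s_i$. The generator
$\log\sum_s\exp\sum_e\theta_e\chi_e(s)$ is invariant. With the $\ell_1$ penalty,
$\bar N(x)$ consists of the sets whose indicator vectors lie in the span, over
the field with two elements, of those with $\abs{x_e}>\lambda$. So Gaussian
elimination takes the place of connected components. For instance, if only
$x_{\{1,2,3\}}$ exceeds the threshold, then $x_{\{1,2\}}$ is discarded.
\end{example}

\subsection{Smaller collections}

Minimality is a property of the whole collection. The next two results show that
it fails for two natural kinds of subcollection. Both are proved in
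Appendix~\ref{sec:proofs}.

\begin{proposition}
\label{pro:finite}
Let $p\ge3$, $\lambda>0$ and $h=\lambda\norm{\cdot}_1$. Then $\SLT_\lambda$ is
not computationally necessary for any finite collection of estimators whose
generators are finite, differentiable, strongly convex and invariant under sign
conjugation.
\end{proposition}

The four methods in Vu's main example are the Graphical Lasso, sparse PCA,
eigenvalue-constrained covariance estimation and the Ising likelihood. Their
generators are also invariant under permutations of the variables. When the
diagonal of the input is constant, as it is for a correlation matrix, this extra
symmetry allows entries within a cluster to be erased. Let
\[
d(X)=\max_i\sum_{j\ne i}(\abs{X_{ij}}-\lambda)_+ .
\]

\begin{proposition}
\label{pro:permutation}
Let $\Grp$ be the signed permutation matrices acting on $\Sym_p$ by conjugation,
and let
$h(\theta)=\lambda\sum_{i\ne j}\abs{\theta_{ij}}+\lambda'\sum_i\abs{\theta_{ii}}$
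with $\lambda,\lambda'\ge0$. Let $R(X)$ be obtained from $\SLT_\lambda(X)$ by
also setting to zero every off-diagonal entry with
\begin{equation}
\label{eq:gap}
\abs{X_{ij}}\le\lambda-4d(X).
\end{equation}
On inputs with constant diagonal, $R$ is computationally sufficient for
$\Col_+$, and every element of $L(X)$ vanishes at the erased positions.
\end{proposition}

For the matrix \eqref{eq:example}, this erases $t$ whenever
$\abs{t}\le\lambda-8\delta$, for all four methods at once. Condition
\eqref{eq:gap} resembles the gap condition of \citet{fattahi}. Theirs is
specific to the Graphical Lasso, and is less demanding when the entries exceed
the threshold only slightly. Ours does not involve the generator.

\section{Discussion}
\label{sec:discussion}

For the collections studied here, reducing the parameter and reducing the input
are the same problem. The smallest subspace that meets the solution set of every
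estimator is also the subspace on which the data must be retained.

The theory also accounts for the monotonicity in the tuning parameter that
\citet{vu:group} observed for single-linkage. Suppose that $h$ is invariant and
$0<\lambda<\lambda'$. The penalty $\lambda'h$ can be replaced by $\lambda h$ if
$(\lambda'-\lambda)h$ is added to the generator, which remains monotone. So the
minimal reduction at $\lambda'$ is a function of the one at $\lambda$, and the
latter is minimal for the whole path $\lambda'\ge\lambda$.

Theorem~\ref{thm:minimal} does not supply an efficient algorithm for $L(x)$ in
general. Our explicit constructions require the group to preserve the blocks of
the penalty, and Example~\ref{ex:quarter} shows that new thresholds appear when
it mixes them. For $\ell_1$ penalized matrix estimators that are invariant under
signed permutations, or under all orthogonal conjugations,
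Proposition~\ref{pro:permutation} gives only an upper bound on $L(X)$. We do not
know a closed form in either case.

\appendix
\section{Additional proofs}
\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:approx}}
\begin{proof}
Let $(w_k,c_k)_{k\ge1}$ be dense in the epigraph of the conjugate $B^*$, so that
$B(\theta)=\sup_k\{\ip{w_k}{\theta}-c_k\}$. With $dg$ the Haar probability
measure on $\Grp$, define the finite convex function
\[
B_n(\theta)=\frac1n\log\biggl(\frac1n\sum_{k=1}^n\int_\Grp
\exp\bigl(n\ip{gw_k}{\theta}-nc_k\bigr)\,dg\biggr).
\]
Invariance gives $\ip{gw_k}{\theta}-c_k\le B(\theta)$, so $B_n\le B$. For
$\delta>0$, the set $\{g:\norm{gw_k-w_k}<\delta\}$ is open and nonempty, so it
has measure $m_{k,\delta}>0$. Keeping only this part of the $k$th integral, we
get for $n\ge k$
\begin{equation}
\label{eq:lower}
B_n(\theta)\ \ge\ \ip{w_k}{\theta}-c_k-\delta\norm{\theta}
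+\frac1n\log\frac{m_{k,\delta}}{n}.
\end{equation}

Fix $x$ with $T_B(x)\neq\emptyset$, and put
\[
F_\epsilon=B+\frac\epsilon2\norm{\cdot}^2+\varphi_x,\qquad
F_{\epsilon,n}=B_n+\frac\epsilon2\norm{\cdot}^2+\varphi_x .
\]
For $\epsilon>0$ these are closed, proper and strongly convex. Let
$\theta_\epsilon$ and $\theta_{\epsilon,n}$ be their minimizers. Then
\begin{equation}
\label{eq:upper}
F_{\epsilon,n}(\theta_{\epsilon,n})\le F_{\epsilon,n}(\theta_\epsilon)
\le F_\epsilon(\theta_\epsilon)<\infty.
\end{equation}
The function $\varphi_x$ has a linear minorant. Together with \eqref{eq:upper}
and the case $k=\delta=1$ of \eqref{eq:lower}, this shows that
$(\theta_{\epsilon,n})_n$ is bounded. Along a subsequence converging to some
$\bar\theta$, \eqref{eq:lower} gives
$\liminf B_n(\theta_{\epsilon,n})\ge B(\bar\theta)$, because $k$ and $\delta$
are arbitrary. Since $\varphi_x$ is closed, \eqref{eq:upper} yields
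$F_\epsilon(\bar\theta)\le F_\epsilon(\theta_\epsilon)$. Thus
$\theta_{\epsilon,n}\to\theta_\epsilon$.

Let $\theta_*$ be the least-norm element of $T_B(x)$. From
$F_\epsilon(\theta_\epsilon)\le F_\epsilon(\theta_*)$ and
$F_0(\theta_*)\le F_0(\theta_\epsilon)$ we obtain
\[
\norm{\theta_\epsilon}\le\norm{\theta_*}\quad\text{and}\quad
F_0(\theta_\epsilon)\le F_0(\theta_*)+\frac\epsilon2\norm{\theta_*}^2 .
\]
So every limit point of $\theta_\epsilon$ as $\epsilon\downarrow0$ lies in
$T_B(x)$ and has norm at most $\norm{\theta_*}$. Hence
$\theta_\epsilon\to\theta_*$.

Finally, positive homogeneity of $\varphi_x$ gives
\[
nF_{\epsilon,n}(\eta/n)=\frac{\epsilon}{2n}\norm{\eta}^2
+\log\E\exp\ip{W}{\eta}+\varphi_x(\eta)+\text{constant}.
\]
Here $W=gw_k$, where $g$ is Haar distributed and $k\le n$ is drawn independently
with probability proportional to $e^{-nc_k}$. The first two terms form a
generator of the type \eqref{eq:smooth} that does not depend on $x$. Its
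estimator satisfies $T_{\epsilon,n}(x)=n\theta_{\epsilon,n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:blocks}}
\begin{proof}
Call $S$ \emph{stable} for $x$ if
\begin{itemize}
\item[(a)] $\ip{x}{v}\le h^S(v)$ for all $v\in\X_{S^c}$, and
\item[(b)] no nonzero $v\in\X_{S^c}$ is fixed by $\Grp_{x_S}$.
\end{itemize}
Condition (a) says that the minimizer in the thresholding step is $0$. The
blocks of a fixed vector are themselves fixed. So (b) says that every vector
fixed by $\Grp_{x_S}$ lies in $\X_S$, or equivalently that the symmetry step
adds nothing. Hence $S(x)$ is stable.

\emph{Step 1: $S(x)$ is the smallest stable set.}
Let $S$ be stable and $S'\subseteq S$. Splitting the sum according to whether
$J$ meets $S$ gives $h^{S'}(v)\ge h^{S'}(v_S)+h^S(v_{S^c})$. By (a),
\begin{equation}
\label{eq:restrict}
h^{S'}(v)-\ip{x}{v}\ \ge\ h^{S'}(v_S)-\ip{x}{v_S}\quad\text{for all }v\in\X.
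\end{equation}
Since also $\norm{v_S}\le\norm{v}$, the unique minimizer in the thresholding
step at $S'$ lies in $\X_S$. Next, $\Grp_{x_S}\subseteq\Grp_{x_{S'}}$, so by (b)
the symmetry step at $S'$ adds only elements of $S$. By induction,
$S(x)\subseteq S$.

Now let $S=S(x)$ and $y=x_S$. Then $S$ is stable for $y$ too. At any
$S'\subseteq S$, the thresholding minimizers for $x$ and $y$ both lie in $\X_S$,
where the two objectives differ by a constant. Also $x_{S'}=y_{S'}$. So the
algorithm makes the same moves on both inputs, and $S(x_{S(x)})=S(x)$.

\emph{Step 2: sufficiency.}
Let $S=S(x)$ and let $Q\in\conv\Grp$ be the Haar average of $\Grp_{x_S}$. For
any $\theta$, the vector $Q\theta$ is fixed by $\Grp_{x_S}$. So it lies in
$\X_S$, and $Q\theta=Q\theta_S$. The penalty is convex and invariant, and
$\ip{x}{Q\theta_S}=\ip{x_S}{\theta_S}$. Using \eqref{eq:restrict} with
$S'=\emptyset$,
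\[
\varphi_x(Q\theta)\le\varphi_x(\theta_S)\le\varphi_x(\theta).
\]
An efficient $\theta$ must therefore equal $Q\theta$, which proves
$L(x)\subseteq\X_S$. By Step~1, $x_S$ determines $S$. Sufficiency follows from
Proposition~\ref{pro:parameter} with $V=\X_S$.

\emph{Step 3: an estimator with support $S(x)$.}
Choose an efficient $\theta$ whose support $S$ is maximal under inclusion.
Lemma~\ref{lem:approx} with $B=\iota_{\Omega(\theta)}$ provides $T_A\in\Col_0$
with $\supp T_A(x)\supseteq S$. The point $T_A(x)$ is efficient by
Proposition~\ref{pro:parameter}, so its support is $S$. We may thus assume that
$\theta=T_A(x)$.

Let $F$ be the restriction of $A+h$ to $\X_S$. It is differentiable at $\theta$,
because $\theta_J\ne0$ if $J$ meets $S$, and the other terms of $h$ vanish on
$\X_S$. Optimality gives
\begin{equation}
\label{eq:gradient}
x_S=\nabla F(\theta).
\end{equation}
Since $F$ is invariant, it follows that $\Grp_\theta\subseteq\Grp_{x_S}$.

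Suppose that $S$ is not stable, and let $v\in\X_{S^c}$ violate (a) or (b). For
$\epsilon>0$, Lemma~\ref{lem:efficient} gives $M_\epsilon\in\conv\Grp$ such that
\[
\eta_\epsilon=M_\epsilon(\theta+\epsilon v)\ \text{ is efficient}
\quad\text{and}\quad
\varphi_x(\eta_\epsilon)\le\varphi_x(\theta+\epsilon v).
\]
By compactness, $M_\epsilon\to M\in\conv\Grp$ along a sequence
$\epsilon\downarrow0$, to which we restrict attention. The function $\varphi_x$
is continuous, so $\varphi_x(M\theta)\le\varphi_x(\theta)$, and efficiency gives
$M\theta=\theta$. Thus $(\eta_\epsilon)_S=M_\epsilon\theta\to\theta$, and
$\supp\eta_\epsilon\supseteq S$ for small $\epsilon$. Maximality of $S$ forces
$(\eta_\epsilon)_{S^c}=0$, that is,
\begin{equation}
\label{eq:killed}
M_\epsilon v=0\quad\text{for small }\epsilon.
\end{equation}

First suppose that $v$ violates (a). When $J$ meets $S$, the vector $\theta_J$
is nonzero and orthogonal to $v_J$, so
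$\norm{\theta_J+\epsilon v_J}=\norm{\theta_J}+O(\epsilon^2)$. Hence
\[
\varphi_x(\theta+\epsilon v)=\varphi_x(\theta)
+\epsilon\bigl(h^S(v)-\ip{x}{v}\bigr)+O(\epsilon^2)<\varphi_x(\theta)
\]
for small $\epsilon$. But $\eta_\epsilon=M_\epsilon\theta\in\Omega(\theta)$ by
\eqref{eq:killed}, which contradicts the efficiency of $\theta$.

Now suppose that $v$ violates (b). Write $M=\sum_kt_kg_k$ as a finite convex
combination with positive weights. Then $\theta=\sum_kt_kg_k\theta$ and
$\norm{g_k\theta}=\norm{\theta}$. Strict convexity of the squared norm gives
$g_k\in\Grp_\theta\subseteq\Grp_{x_S}$ for all $k$. So $Mv=v\ne0$, which
contradicts \eqref{eq:killed}.

Therefore $S$ is stable. Step~1 gives $S\supseteq S(x)$ and Step~2 gives
$S\subseteq S(x)$.

\emph{Step 4: necessity.}
If a sufficient reduction takes the same value at $x$ and $y$, then $T(x)=T(y)$
for all $T\in\Col_0$. By Steps 2 and 3, $S(x)$ is the largest support among
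these points, so $S(x)=S(y)=S$. Applying \eqref{eq:gradient} to both inputs,
with the estimator from Step~3, gives $x_S=y_S$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:finite}}
\begin{proof}
Let $X(\delta,t)$ be the matrix \eqref{eq:example}, extended by an identity
block if $p>3$. Let $T_A$ belong to the collection. At $X(0,0)$ every cluster is
a singleton, so $T_A(X(0,0))$ is diagonal by Propositions~\ref{pro:parameter}
and~\ref{pro:signs}. It is thus fixed by $\Grp$. The gradient of $A$ at that
point is then fixed by $\Grp$, and so is diagonal too.

Strong convexity makes $T_A$ continuous, and $\nabla A$ is continuous. Since the
collection is finite, there is a single $\delta>0$ such that
$\theta=T_A(X(\delta,0))$ satisfies $\abs{[\nabla A(\theta)]_{13}}<\lambda/2$
for every member. The optimality condition
$X-\nabla A(\theta)\in\lambda\,\partial\norm{\theta}_1$ then forces
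$\theta_{13}=0$, and it continues to hold at $X(\delta,t)$ for
$\abs{t}\le\lambda/2$. So the list of all outputs, which is a sufficient
reduction, is constant on this range of $t$. But
$\SLT_\lambda(X(\delta,t))=X(\delta,t)$ is not.
\end{proof}

\subsection{Proof of Proposition \ref{pro:permutation}}
\begin{proof}
Write $\varphi_X(\theta)=D(\theta)+2\sum_{a<b}\psi_{ab}(\theta_{ab})$, where
$\psi_{ab}(r)=\lambda\abs{r}-X_{ab}r$ and $D$ collects the diagonal terms. The
diagonal of $X$ is constant, so $D$ is convex and $\Grp$-invariant, and hence
$\Grp$-monotone.

Suppose that $i\ne j$ satisfy \eqref{eq:gap} and that $\theta_{ij}\ne0$. We show
that $\theta$ is not efficient. Let $s=\sign\theta_{ij}$, let
$\mu=\abs{\theta_{kl}}$ be the largest off-diagonal magnitude in $\theta$, and
let $U=\{i,j,k,l\}$, a set with two to four elements. Conjugate $\theta$ by a
signed permutation acting only on $U$, so that its $(i,j)$ entry becomes
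$-s\mu$. Then average over the sign vectors that equal $1$ outside $U$ and agree
at $i$ and $j$. The result $\eta\in\Omega(\theta)$ has $\eta_{ij}=-s\mu$,
vanishes at all other off-diagonal pairs that meet $U$, and agrees with $\theta$
at pairs that do not meet $U$.

Let $\theta'=(1-\tau)\theta+\tau\eta$, with $\tau\in(0,1)$ so small that
$\theta'_{ij}$ still has sign $s$. Then
\[
\psi_{ij}(\theta'_{ij})=(1-\tau)\psi_{ij}(\theta_{ij})
-\tau\mu(\lambda-sX_{ij}),
\]
and $\psi_{ab}(\theta'_{ab})=(1-\tau)\psi_{ab}(\theta_{ab})$ for the other pairs
that meet $U$. Since $-\psi_{ab}(\theta_{ab})\le\mu(\abs{X_{ab}}-\lambda)_+$,
summing over the pairs that meet $U$ gives
\[
\varphi_X(\theta')-\varphi_X(\theta)
\le2\tau\mu\bigl(4d(X)-\lambda+\abs{X_{ij}}\bigr)\le0 .
\]
As $\theta'\in\Omega(\theta)$ and $\theta'\ne\theta$, the point $\theta$ is not
efficient.

A point that is efficient for $\Grp$ is also efficient for the subgroup of sign
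matrices, so it vanishes between clusters by Proposition~\ref{pro:signs}. Thus
$L(X)$ lies in the subspace $V$ of matrices that vanish at the erased positions,
and $R(X)$ is the projection of $X$ onto $V$. The matrices $X$ and $R(X)$ have
the same entries above the threshold. They therefore have the same clusters, the
same value of $d$, and the same within-cluster pairs satisfying \eqref{eq:gap}.
So $R(X)$ determines $V$, and Proposition~\ref{pro:parameter} gives sufficiency.
\end{proof}

\end{document}
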